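\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Ultralocal lattice Dirac operators]{Zero modes, normality and chiral symmetry for ultralocal lattice Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 81T25, 47B39, 19K56.\\
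Key words and phrases: lattice Dirac operator, ultralocality, Ginsparg--Wilson relation, normal operator, magnetic translation, spectral flow.}


\begin{abstract}
A gauge covariant lattice operator of finite range, whose free symbol is not everywhere singular, is shown to be invertible in almost every periodic gauge field of small constant curvature. Thus no ultralocal Dirac operator obeys the index theorem exactly. It follows that an ultralocal fermion action has no exact local chiral symmetry with nonzero anomaly, whether or not the symmetry is of Ginsparg--Wilson type. It also follows that there is no ultralocal, doubler-free, $\gamma_5$-hermitian Dirac operator which is normal in all gauge fields, and this settles a problem posed by Horv\'ath in 1999. For the free field we remove the hypothesis of hypercubic symmetry from the strong non-ultralocality theorem of Horv\'ath, Balwe and Mendris. In contrast, the free Wilson action is found to have an exact ultralocal chiral symmetry, and so the general obstruction is only visible in the presence of curvature.
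\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a lattice Dirac operator in even dimension $d$. This is a rule which assigns to each gauge field $U$ on the edges of $\bZ^d$ a linear operator $D(U)$ on fields $\psi:\bZ^d\to\bC^N$. The rule respects translations and gauge transformations, and at low momentum the free operator approximates the continuum Dirac operator. One calls $D$ \textit{local} if its matrix entries decay exponentially with distance, and \textit{ultralocal} if they vanish beyond a fixed distance. Ultralocal operators are represented by sparse matrices, and for this reason they are much cheaper to use in simulations.

Lattice gauge theorists would like $D$ to share three features of the continuum operator. These are chiral symmetry, the existence of exact zero modes in fields with nonzero topological charge, and normality. By the theorem of Nielsen and Ninomiya \cite{nie-nin} a local operator which anticommutes with $\gamma_5$ has doublers. The Ginsparg--Wilson relation \cite{gin-wil},
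\begin{equation}\label{e:GW}
D\gamma_5+\gamma_5D=2D\gamma_5RD,\qquad R \text{ local},
\end{equation}
avoids this difficulty. It leads to an index theorem (Hasenfratz, Laliena and Niedermayer \cite{has-lal-nie}) and to an exact symmetry (L\"uscher \cite{lus}). The overlap operator of Neuberger \cite{neu} has all three features and is local \cite{her-jan-lus}, but it is not ultralocal.

Whether infinite range is unavoidable has been studied through the free operator. Horv\'ath \cite{hor-1}, \cite{hor-2} excluded ultralocal solutions of \eqref{e:GW} with $R$ ultralocal and nonzero. (See also Bietenholz \cite{bie}.) The strongest result known to us is that of Horv\'ath, Balwe and Mendris \cite{hor-bal-men}, who excluded doubler-free ultralocal solutions for every local $R$. These theorems assume hypercubic symmetry, they take $N=2^{d/2}$, and they concern the particular relation \eqref{e:GW}. However, chiral symmetry can take other forms. Kerler \cite{ker-1}, \cite{ker-2} obtained chiral properties from normality and $\gamma_5$-hermiticity, and ultralocal chiral generators have recently been found for Hamiltonian models by Gioia and Thorngren \cite{gio-tho}.

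In \cite[Section 4]{hor-3} Horv\'ath posed the following problem.

\medskip
\noindent\textit{Problem.} Can an ultralocal, doubler-free, $\gamma_5$-hermitian lattice Dirac operator be normal in an arbitrary gauge background?
\medskip

\noindent He also asked whether a Ginsparg--Wilson operator can be a function of an ultralocal operator, or can at least share its eigenbasis with one. The free field does not decide these matters, since the free Wilson operator is normal.

We approach them through fields of constant curvature on a finite torus. Varying the holonomy of such a field turns $D$ into a matrix-valued function $\Phi_D(z)$ on the $d$-torus. If $D$ is ultralocal and $\det\Phi_D$ vanishes identically then there is a finitely supported zero mode, and its magnetic translates supply at least one zero mode for each lattice site. This is far too many when the curvature is small. We deduce in Theorem \ref{t:nozero} that an ultralocal operator has no zero modes for almost every holonomy, whatever the topological charge.

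On the other hand a spectral flow argument forces a zero mode for every holonomy as soon as $DX+YD=0$, where $X,Y$ are any local operators which generate an anomalous chiral rotation of the massless modes. So no ultralocal operator has such a symmetry (Theorem \ref{t:main}). The same two ingredients give a negative answer to Horv\'ath's problem (Corollary \ref{c:horvath}). They also answer the eigenbasis question for normal $\gamma_5$-hermitian operators, such as the overlap operator (Theorem \ref{t:normal}), and the question on functions when the function has countably many zeros (Theorem \ref{t:function}). No rotation or reflection symmetry is assumed, and the dependence on the gauge field need only be continuous at the trivial field. We consider throughout actions that are bilinear in the fermion fields, so that bosonised models such as that of \cite{bai-et-al} are not affected.

Section 2 contains definitions and examples. In Section 3 we study the function $\Phi_D(z)$, and in Sections 4 and 5 we give the applications to chiral symmetry and to normality. In Section 6 we return to the free field. There we prove the theorem of \cite{hor-bal-men} without hypercubic symmetry and for all rational symbols, and we construct an ultralocal chiral symmetry of the free Wilson action. The spectral flow is computed in the Appendix.

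\section{Lattice Dirac operators: definitions and examples.}

A $U(1)$ gauge field is a family of unimodular numbers $U_\mu(x)$, for $x\in\bZ^d$ and $1\le\mu\le d$. It determines the covariant shifts
\[
(T_\mu\psi)(x)=U_\mu(x)\psi(x+e_\mu),\qquad T^k=T_1^{k_1}\cdots T_d^{k_d},\quad k\in\bZ^d .
\]
The field has \textit{constant curvature} $\theta$, where $\theta$ is a real antisymmetric matrix, if $T_\mu T_\nu=e^{i\theta_{\mu\nu}}T_\nu T_\mu$ for all $\mu,\nu$. Two fields with the same curvature are gauge equivalent on $\bZ^d$, since their ratio is flat.

Suppose that a kernel $A(U;x,y)$, with values in $M_N(\bC)$, is covariant under gauge transformations and translations. Divide $A(U;x,x+k)$ by the $(x,x+k)$ entry of $T^k$. The quotient is gauge invariant and translation covariant, and so for fields of constant curvature it depends only on $k$ and $\theta$. These are the only fields that we need and we adopt the following definition.

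\begin{definition}\label{d:covariant}
A \textit{covariant operator} is an expression
\[
A=\sum_{k\in\bZ^d}a_k(\theta)\,T^k,\qquad a_k(\theta)\in M_N(\bC),
\]
defined for small $\theta$, such that $\sum_k\|a_k(0)\|<\infty$ and
\begin{equation}\label{e:cont}
\sum_k\|a_k(\theta)-a_k(0)\|\to0\quad\text{as }\theta\to0 .
\end{equation}
It is \textit{ultralocal} if the $a_k$ vanish outside a finite set of indices. Its \textit{free symbol} is the function $A_0(p)=\sum_ka_k(0)e^{ik\cdot p}$.
\end{definition}

We identify $p\in(\bR/2\pi\bZ)^d$ with the point $(e^{ip_\mu})$ of the torus $\bT^d$. Condition \eqref{e:cont} holds if the kernel decays exponentially, uniformly for small curvature, and each entry is continuous at $U=1$ for pointwise convergence of the link variables. We have $T^kT^l=c\,T^{k+l}$ and $(T^k)^*=c'\,T^{-k}$ for phases $c,c'$ that tend to $1$ as $\theta\to0$. By dominated convergence the covariant operators therefore form a $*$-algebra, and $A\mapsto A_0$ is a $*$-homomorphism.

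Let $d=2r$. Let $\gamma_1,\dots,\gamma_d$ be anticommuting self-adjoint involutions on the spinor space $S=\bC^{2^r}$, and write $\gamma(y)=\sum y_\mu\gamma_\mu$. In every dimension we use the customary symbol $\gamma_5$ for the chirality involution, which anticommutes with all the $\gamma(y)$.

\begin{definition}\label{d:dirac}
A \textit{lattice Dirac operator} is a covariant operator $D$ with the following properties.

(i) The symbol $D_0$ is real analytic, and it is invertible except at a finite nonempty set of points $p^j$, the \textit{nodes}.

(ii) For each node there are isometries $J_j,J_j'$ from $S\otimes\bC^{f_j}$ onto $\ker D_0(p^j)$ and $\ker D_0(p^j)^*$ respectively, and a matrix $V_j\in GL_d(\bR)$, such that
\[
J_j'^*D_0(p^j+q)J_j=i\gamma(V_jq)\otimes1+O(|q|^2).
\]

We say that $D$ is \textit{doubler-free} if there is one node and $f_1=1$. It is of \textit{spinor type} if $\bC^N=S$ and $J_j=J_j'=1$, and in this case its \textit{net chirality} is $\chi(D)=\sum_j\sgn\det V_j$.
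\end{definition}

Thus $f_j$ is the number of massless flavours at $p^j$, and any number of heavy components is allowed. The doubler-free operators of \cite{hor-3}, \cite{hor-bal-men} are of spinor type, with $p^1=0$ and $V_1=1$, so that $\chi(D)=1$. An operator of spinor type is \textit{$\gamma_5$-hermitian} if $D^*=\gamma_5D\gamma_5$.

\medskip
\noindent{\bf Example (a).} The naive operator $\frac12\sum\gamma_\mu(T_\mu-T_\mu^*)$ is ultralocal, $\gamma_5$-hermitian and normal. It has $2^d$ nodes and net chirality $0$.

\medskip
\noindent{\bf Example (b).} The Wilson operator $D_W$ is the sum of the naive operator and $\frac12\sum(2-T_\mu-T_\mu^*)$. It is ultralocal, $\gamma_5$-hermitian and doubler-free, with symbol
\begin{equation}\label{e:wilson}
b+i\gamma(s),\qquad b=\sum_\mu(1-\cos p_\mu),\quad s_\mu=\sin p_\mu .
\end{equation}

\medskip
\noindent{\bf Example (c).} The overlap operator is $1+W$, where $W$ is the unitary factor in the polar decomposition of $D_W-1$. It is $\gamma_5$-hermitian, normal and doubler-free, and it satisfies \eqref{e:GW} with $R=1/2$.

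\medskip
\noindent{\bf Example (d).} Let $d=2$, put $P_\mu^\pm=(1\pm\gamma_\mu)/2$, and let
\[
D=1-(P_1^++P_1^-T_1)(P_2^++P_2^-T_2)(P_1^-+P_1^+T_1^*)(P_2^-+P_2^+T_2^*).
\]
Each bracket is unitary, so $D$ is normal in every gauge field. Its symbol is $1-v^2=i\gamma(p)+O(|p|^2)$, where $v=e^{-i\gamma_1p_1/2}e^{-i\gamma_2p_2/2}$. The matrix $v$ lies in $SU(2)$ and has trace $2\cos(p_1/2)\cos(p_2/2)$, and so $p=0$ is the only node. Thus the hypothesis of $\gamma_5$-hermiticity cannot be omitted from Corollary \ref{c:horvath} below.

\medskip
\noindent{\bf Nonabelian gauge groups.} Consider the fundamental representation of $SU(n)$ or $U(n)$, $n\ge2$, and restrict to fields of the form $\operatorname{diag}(U,\overline U,1,\dots,1)$. These are fixed by the constant diagonal gauge transformations. It follows that every gauge covariant operator preserves each colour component, and on the first component it acts as a covariant operator for $U(1)$. Operator identities pass to this component. The nonexistence results of Sections 4 and 5 therefore hold for these groups as well.

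\section{The matrix function $\Phi_A(z)$ and its zero modes.}

Let $U$ have constant curvature $\theta$ and period $L$ in each direction. Such fields exist whenever $L^2\theta/2\pi$ is an integer matrix, and the Pfaffian of this matrix is, up to sign, the topological charge on the torus $\bZ^d/L\bZ^d$. For $z\in\bT^d$ the field $(z_\mu U_\mu)$ has the same curvature and the same charge. In this field an operator $A=\sum a_kT^k$ acts on the $NL^d$-dimensional space of periodic fields by the matrix
\[
\Phi_A(z)=\sum_k z^k\,a_k\otimes T^k .
\]
The map $A\mapsto\Phi_A(z)$ preserves products and adjoints.

\begin{proposition}\label{p:dichotomy}
Fix $U$ as above and let $A=\sum a_kT^k$ be a finite sum. The following are equivalent.

(i) $\Phi_A(z)$ is singular for a set of $z$ of positive measure.

(ii) There is a nonzero finitely supported field $\psi$ on $\bZ^d$ with $A\psi=0$.

(iii) $\dim\ker\Phi_A(z)\ge L^d$ for every $z\in\bT^d$.
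\end{proposition}

The passage from (i) to (ii) is a familiar one for periodic operators. See Kuchment \cite{kuc} for graph operators and Power \cite{pow} for the rigidity matrices of crystal frameworks. The use of magnetic translations in (iii) is an elementary form of the zero divisor argument of Linnell \cite{lin}. It is related to the absence of flat Chern bands for finite range Hamiltonians \cite{che-et-al}, although no spectral gap is needed here.

\begin{proof}
Let $\cR=\bC[w_1^{\pm1},\dots,w_d^{\pm1}]$ act on fields by $(w_\mu\psi)(x)=\psi(x+Le_\mu)$. The finitely supported fields form a free $\cR$-module of rank $NL^d$, on which $A$ acts by a Laurent polynomial matrix $M(w)$. The value of this matrix at $w=(z_1^L,\dots,z_d^L)$ represents $A$ on the fields $z^x\varphi(x)$ with $\varphi$ periodic, and so it is similar to $\Phi_A(z)$. Let $n$ be the rank of the $\cR$-module $\ker M$. By considering minors we see that $\dim\ker\Phi_A(z)\ge n$ for all $z$, with equality off the zero set of a nonzero Laurent polynomial. Thus (i) implies that $n\geq1$, which is (ii).

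Suppose that (ii) holds. For $v\in\bZ^d$ the translate of $U$ by $v$ is gauge equivalent to $U$. Hence there is an operator $(S_v\psi)(x)=g_v(x)\psi(x+v)$, with $|g_v|=1$, which commutes with every $T_\mu$ and so with $A$. Consider the zero modes
\[
w^mS_v\psi,\qquad m\in\bZ^d,\quad v\in\{0,\dots,L-1\}^d .
\]
Their supports are the translates of the support of $\psi$ by the distinct vectors $-Lm-v$. The lexicographically largest points of these supports are distinct, and so the zero modes are linearly independent over $\bC$. This means that the $L^d$ fields $S_v\psi$ are independent over $\cR$. Thus $n\ge L^d$ and (iii) holds. Clearly (iii) implies (i).
\end{proof}

The next lemma does not require finite range.

\begin{lemma}\label{l:density}
Let $A$ be a covariant operator with $\det A_0(p)\ne0$ almost everywhere. There is an $\epsilon>0$ such that the following hold for every $L$ and every $L$-periodic field of constant curvature $\theta$ with $\|\theta\|<\epsilon$.

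(i) $\dim\ker\Phi_A(z)<L^d$ for some $z$.

(ii) If $L>1/\epsilon$ then $\dim\ker\Phi_A(z)<L^d$ for all $z$.
\end{lemma}

\begin{proof}
Take $c>\max\|A_0(p)\|^2$ and let $B=(1-A^*A/c)^{2l}$, with coefficients $b_k(\theta)$. The number $\tr b_0(0)$ is the mean value of $\tr B_0(p)$, and by dominated convergence we may fix $l$ so that it is less than $1/2$. The matrix $\Phi_B(z)$ is positive semidefinite and is the identity on $\ker\Phi_A(z)$. On periodic scalar fields $T^k$ is unitary, and it has zero diagonal unless $k\in L\bZ^d$. Therefore
\[
L^{-d}\dim\ker\Phi_A(z)\le L^{-d}\tr\Phi_B(z)=\tr b_0(\theta)+\sum_{0\ne k\in L\bZ^d}c_kz^k,
\]
where $|c_k|\le N\|b_k(\theta)\|$. For small $\theta$ we have $\tr b_0(\theta)<3/4$. The last sum has mean value zero, which gives (i). By \eqref{e:cont} its modulus is less than $1/4$ when $\theta$ is small and $L$ is large, which gives (ii).
\end{proof}

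Combining part (i) with Proposition \ref{p:dichotomy} we obtain the following.

\begin{theorem}\label{t:nozero}
Let $A$ be an ultralocal covariant operator such that $\det A_0$ is not identically zero. There is an $\epsilon>0$ such that, for every periodic field of constant curvature $\theta$ with $\|\theta\|<\epsilon$, the matrix $\Phi_A(z)$ is invertible for almost every $z$.
\end{theorem}

In particular, let $D$ be any ultralocal lattice Dirac operator and fix a topological charge. For all large $L$ there are fields with this charge, and with curvature $O(L^{-2})$, in which $D$ has no zero mode at all.

\section{Spectral flow and chiral symmetry.}

From now on $\Phi_A(z)$ refers to the \textit{unit charge field} of period $L$. This has curvature $2\pi/L^2$ in each of the planes $(1,2),\dots,(d-1,d)$ and no other curvature. Explicitly, for $0\le x_1,x_2<L$,
\[
U_2(x)=e^{2\pi ix_1/L^2},\qquad
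U_1(x)=\begin{cases}e^{-2\pi ix_2/L}&\text{if }x_1=L-1,\\ 1&\text{otherwise,}\end{cases}
\]
and similarly for the other planes.

The action $\bar\psi D\psi$ is invariant under the variation $\delta\psi=X\psi$, $\delta\bar\psi=\bar\psi Y$ precisely when $DX+YD=0$. We regard the variation as chiral if it acts on the massless modes as $\gamma_5$ times a flavour involution.

\begin{definition}\label{d:symmetry}
An \textit{exact chiral symmetry} of a lattice Dirac operator $D$ is a pair of covariant operators $X,Y$ such that

(i) $\Phi_{DX+YD}(z)=0$ for all large $L$ and all $z$,

(ii) for each node there is a self-adjoint involution $\kappa_j$ on $\bC^{f_j}$ with
\[
X_0(p^j)J_j=J_j(\gamma_5\otimes\kappa_j),\qquad J_j'^*Y_0(p^j)=(\gamma_5\otimes\kappa_j)J_j'^* .
\]
Its \textit{anomaly} is the integer
\begin{equation}\label{e:alpha}
\alpha=\sum_j(\sgn\det V_j)\tr\kappa_j .
\end{equation}
\end{definition}

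The operators $X,Y$ need not be ultralocal or self-adjoint, and they need not be involutions. If $D$ is doubler-free then $\alpha=\pm1$. In general the flavour singlet axial rotation has $\kappa_j=\sgn\det V_j$, and so $\alpha=\sum f_j>0$. If $D$ is of spinor type and \eqref{e:GW} holds with $R$ covariant, then $X=\gamma_5(1-2RD)$, $Y=\gamma_5$ is an exact chiral symmetry with $\alpha=\chi(D)$.

We need two facts about the limit $L\to\infty$, both of which are proved in the Appendix. The second is a version of the lattice index theorem. For the Wilson operator see Adams \cite{ada} and, for the approach through almost commuting matrices, Kubota \cite{kub}.

\begin{lemma}\label{l:spectrum}
Let $A$ be a self-adjoint covariant operator and let $I\subset\bR$ be a closed set which contains no eigenvalue of any $A_0(p)$. Then for all large $L$ the set $I$ contains no eigenvalue of any $\Phi_A(z)$.
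\end{lemma}

\begin{proposition}\label{p:flow}
Let $D$ be a lattice Dirac operator. Let $K,K'$ be self-adjoint covariant operators with
\[
J_j^*K_0(p^j)J_j=J_j'^*K'_0(p^j)J_j'=\gamma_5\otimes\kappa_j
\]
for self-adjoint involutions $\kappa_j$, define $\alpha$ by \eqref{e:alpha}, and put
\[
H_t=\begin{bmatrix}tK'&D\\ D^*&tK\end{bmatrix},\qquad t\in\bR .
\]
Fix a sufficiently small $m>0$. Then for all large $L$ and all $z$ the matrices $\Phi_{H_m}(z)$ and $\Phi_{H_{-m}}(z)$ are invertible, and their numbers of positive eigenvalues differ by $2|\alpha|$.
\end{proposition}

The effect of an exact symmetry is that eigenvalues can only cross zero at $t=0$.

\begin{proposition}\label{p:zeromodes}
Let $D$ have an exact chiral symmetry with anomaly $\alpha$. Then $\dim\ker\Phi_D(z)\ge|\alpha|$ for all large $L$ and all $z$.
\end{proposition}

\begin{proof}
Write $\re A=(A+A^*)/2$ and put $K=\re X$, $K'=\re Y$. These satisfy the hypothesis of Proposition \ref{p:flow}, and at each node
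\[
J_j^*K_0X_0J_j=1,\qquad J_j'^*Y_0K_0'J_j'=1 .
\]
Thus the quadratic form of $\re(K_0X_0)(p)$ equals $1$ on every unit vector annihilated by $D_0(p)$, and similarly for $\re(Y_0K_0')$ and $D_0^*$. By compactness there is a $C>0$ such that the two operators
\begin{equation}\label{e:positive}
\re(KX)+CD^*D,\qquad \re(YK')+CDD^*
\end{equation}
have symbols greater than $1/2$ at every $p$. By Lemma \ref{l:spectrum} the same is true of their matrices for large $L$. Let $c$ bound the norms of $\Phi_K(z)$ and $\Phi_{K'}(z)$ for large $L$. Fix $m$ as in Proposition \ref{p:flow}, with $Cc^2m^2<1/2$.

Now take $L$ large, fix $z$, and omit $\Phi$ from the notation. Suppose that $0<|t|\le m$ and that $(\psi,\varphi)$ lies in the kernel of $H_t$, so that
\[
D\varphi=-tK'\psi,\qquad D^*\psi=-tK\varphi .
\]
Then
\[
0=\langle\psi,(DX+YD)\varphi\rangle=-t\big(\langle\varphi,KX\varphi\rangle+\langle\psi,YK'\psi\rangle\big).
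\]
Taking real parts and using the lower bound for \eqref{e:positive} we obtain
\[
\tfrac12(\|\varphi\|^2+\|\psi\|^2)\le C(\|D\varphi\|^2+\|D^*\psi\|^2)\le Cc^2m^2(\|\varphi\|^2+\|\psi\|^2),
\]
and so $\varphi=\psi=0$. Hence the number of positive eigenvalues of $H_t$ is constant on $[-m,0)$ and on $(0,m]$. The two values differ by $2|\alpha|$, and so $2\dim\ker D=\dim\ker H_0\ge2|\alpha|$.
\end{proof}

This proposition and Theorem \ref{t:nozero} give our main result.

\begin{theorem}\label{t:main}
An ultralocal lattice Dirac operator has no exact chiral symmetry with nonzero anomaly. In particular it has no exact flavour singlet axial symmetry, and if it is doubler-free then it has no exact chiral symmetry at all.
\end{theorem}

\section{Normal operators and commuting operators.}

Let $M_1,M_2$ be matrices, with $M_1$ diagonalisable. Every eigenvector of $M_1$ is an eigenvector of $M_2$ if and only if $M_2$ is a polynomial in $M_1$. We use this as the meaning of Horv\'ath's requirement that the eigenbasis of $D$ can be computed from a commuting ultralocal operator $Q$. The polynomial may depend on the gauge field, and in the next two theorems the coefficients and the range of $Q$ may depend arbitrarily on $L$.

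\begin{theorem}\label{t:normal}
Let $D$ be a $\gamma_5$-hermitian lattice Dirac operator of spinor type, with $\chi(D)\ne0$, such that $\Phi_D(z)$ is normal for all large $L$ and all $z$. Then the following holds for all large $L$. If $Q=\sum q_kT^k$ is a finite sum and $\Phi_Q(z)$ commutes with $\Phi_D(z)$ for all $z$, then there is no $z$ for which $\Phi_D(z)$ is a polynomial in $\Phi_Q(z)$.
\end{theorem}

\begin{proof}
Near a node we have $D_0-D_0^*=2i\gamma(V_jq)+O(|q|^2)$, so the analytic function $\det(D_0-D_0^*)$ is nonzero almost everywhere. By Lemma \ref{l:density}(ii), for large $L$,
\begin{equation}\label{e:few}
\dim\ker\Phi_{D-D^*}(z)<L^d\quad\text{for all }z .
\end{equation}
Take $L$ also so large that the conclusion of Proposition \ref{p:flow} holds, with $K=K'=\gamma_5$, $\alpha=\chi(D)$ and a fixed $m$.

Suppose that $\Phi_D(z_0)=P(\Phi_Q(z_0))$ for a polynomial $P$, and consider the finite sum
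\[
A=P(Q)-\gamma_5P(Q)\gamma_5 .
\]
A matrix that commutes with a normal matrix also commutes with its adjoint. Thus $P(\Phi_Q(z))$ commutes with both $\Phi_D(z)$ and $\Phi_D(z)^*$. Conjugation by $\gamma_5$ interchanges these two matrices, and so $\Phi_A(z)$ commutes with both of them. Also $\Phi_A(z)$ anticommutes with $\gamma_5$. It follows that
\[
(\Phi_A\oplus\Phi_A)\,\Phi_{H_m}=\Phi_{H_{-m}}\,(\Phi_A\oplus\Phi_A).
\]
The matrices $\Phi_{H_{\pm m}}(z)$ are not similar, and so $\Phi_A(z)$ is singular for every $z$. By Proposition \ref{p:dichotomy} we have $\dim\ker\Phi_A(z_0)\ge L^d$. But $\Phi_A(z_0)=\Phi_{D-D^*}(z_0)$, which contradicts \eqref{e:few}.
\end{proof}

The theorem applies to the overlap operator. Taking $Q=D$ it also solves the problem stated in the introduction.

\begin{corollary}\label{c:horvath}
In every even dimension, an ultralocal, doubler-free, $\gamma_5$-hermitian lattice Dirac operator fails to be normal in some gauge fields of arbitrarily small constant curvature.
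\end{corollary}

\noindent{\bf Remark.} If $Q$ is a finite linear combination of parallel transports along paths then the conclusion of the theorem extends beyond fields of constant curvature. Suppose that in a neighbourhood of the unit charge field $D(U)$ is continuous, normal and $\gamma_5$-hermitian, and commutes with $Q(U)$. The intertwining relation above shows that, for any $P$, the determinant of $P(Q)-\gamma_5P(Q)\gamma_5$ vanishes on an open set of periodic fields. Being real analytic on a torus it vanishes identically. So $D(U)$ is not a polynomial in $Q(U)$ for any $L$-periodic $U$ at which $D-\gamma_5D\gamma_5$ is invertible.

\medskip

For a fixed function of $Q$ we need neither normality nor $\gamma_5$-hermiticity. Here $F(M)$ is given by the holomorphic functional calculus or, for diagonalisable $M$, by applying $F$ to the eigenvalues.

\begin{theorem}\label{t:function}
Let $D$ have an exact chiral symmetry with nonzero anomaly. For large $L$ there is no finite sum $Q=\sum q_kT^k$, and no function $F$ with at most countably many zeros, such that $\Phi_D(z)=F(\Phi_Q(z))$ for all $z$.
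\end{theorem}

\begin{proof}
Suppose that there were. By Proposition \ref{p:zeromodes} each matrix $\Phi_Q(z)$ has a zero of $F$ as an eigenvalue. Some zero $\lambda$ must serve for a set of $z$ of positive measure. Proposition \ref{p:dichotomy} then gives $\dim\ker\Phi_{Q-\lambda}(z)\ge L^d$ for all $z$. This kernel is contained in $\ker\Phi_D(z)$, which contradicts Lemma \ref{l:density}.
\end{proof}

\section{The free field.}

In this section only the symbol is given and no identity is assumed for nonzero curvature. For an operator of spinor type the free form of \eqref{e:GW} states that $D_0^{-1}+\gamma_5D_0^{-1}\gamma_5$ extends analytically across the nodes.

The following theorem contains that of Horv\'ath, Balwe and Mendris \cite{hor-bal-men}, which is the case of a hypercubically symmetric trigonometric polynomial with one node. Rational symbols arise when finitely many auxiliary fields are integrated out. The syzygy theorem was used in a similar way by Read \cite{rea}, to show that bundles with compactly supported Wannier functions are stably trivial.

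\begin{theorem}\label{t:free}
Let $D_0$ be the symbol of a lattice Dirac operator of spinor type, and suppose that its entries are rational functions of $e^{ip_1},\dots,e^{ip_d}$. If $D_0^{-1}+\gamma_5D_0^{-1}\gamma_5$ extends to a real analytic function on $\bT^d$ then $\chi(D)=0$. In particular $D$ has doublers.
\end{theorem}

\begin{proof}
Let $n=2^{r-1}$ and write, in $n\times n$ blocks for the eigenspaces of $\gamma_5$,
\[
\gamma(y)=\begin{bmatrix}0&\sigma(y)^*\\ \sigma(y)&0\end{bmatrix},\quad
D_0=\begin{bmatrix}*&*\\ C&E\end{bmatrix},\quad
D_0^{-1}=\begin{bmatrix}*&G\\ *&R_-\end{bmatrix}.
\]
By hypothesis $R_-$ is analytic. We have $CG+ER_-=1$, and at a node $E=O(|q|^2)$. Hence, near $p^j$,
\[
G=W_j^{-1},\qquad W_j=(1-ER_-)^{-1}C=i\sigma(V_jq)+O(|q|^2),
\]
where $W_j$ is analytic. At all other points of $\bT^d$ the matrix $G$ is analytic.

Let $\cR$ be the ring of Laurent polynomials in the $e^{ip_\mu}$. Choose $0\neq f\in\cR$ such that $fG$ has entries in $\cR$, and let $M$ be the image of the map $fG:\cR^n\to(\cR/f\cR)^n$. For $p\in\bT^d$ the local ring $\cO_p$ of holomorphic germs is flat over $\cR$. Therefore
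\[
M\otimes\cO_p\cong\cO_p^n/\{v\in\cO_p^n:Gv\in\cO_p^n\}.
\]
This module is zero if $p$ is not a node. At $p^j$ it is the cokernel of $W_j$, with minimal free resolution $W_j:\cO_p^n\to\cO_p^n$.

The module $M$ is a localisation of a finitely generated module over a polynomial ring. By Hilbert's syzygy theorem it has a finite resolution $F_\bullet$ by finitely generated free $\cR$-modules \cite[Corollary 19.8]{eis}. Over a Noetherian local ring every such resolution is the direct sum of the minimal resolution and a split exact complex \cite[Theorem 20.2]{eis}. We apply this to $F_\bullet\otimes\cO_p$. It shows that, on evaluating the differentials on $\bT^d$, we obtain a complex of trivial vector bundles which is exact away from the nodes, and which near $p^j$ is the sum of an exact complex and the two-term complex $W_j$.

Let $B_j$ be small disjoint balls about the nodes. The complex defines a class in $\bigoplus_jK^0(B_j,\partial B_j)$ whose image in $K^0(\bT^d)$ is the alternating sum of the trivial bundles \cite[Part II]{ati-bot-sha}. The top component of the Chern character of this image is therefore zero. On $\partial B_j$ the map $W_j$ is homotopic, through invertible maps, to $\sigma(V_jq)$. The Clifford multiplication $\sigma$ represents a generator of the $K$-theory of the ball modulo its boundary \cite{ati-bot-sha}. So the ball $B_j$ contributes $\sgn\det V_j$ to the integral of the Chern character, up to a sign which depends only on $d$. Thus $\chi(D)=0$.
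\end{proof}

One might expect a free version of Theorem \ref{t:main} as well. In fact there is none.

\begin{proposition}\label{p:wilson}
Let $D_0$ be the Wilson symbol \eqref{e:wilson}. There are matrix trigonometric polynomials $X_0,Y_0$ such that
\[
D_0X_0+Y_0D_0=0,\qquad X_0(0)=Y_0(0)=\gamma_5 .
\]
\end{proposition}

\begin{proof}
On the set $\{0,\pi\}^d$ the function $b$ takes the values $0,2,\dots,2d$. Let $h$ be a polynomial in $b$ which equals $1/b$ at the nonzero values. Then $b-h(b^2+|s|^2)$ vanishes on $\{0,\pi\}^d$. The ideal of this set in $\cR$ is generated by $s_1,\dots,s_d$, and so there are trigonometric polynomials $u_\mu$ with
\[
b-h(b^2+|s|^2)=s\cdot u .
\]
The left side is $O(|p|^2)$, and hence $u(0)=0$. Put
\[
X_0=\gamma_5(1-i\gamma(u))-2hD_0^*\gamma_5,\qquad Y_0=\gamma_5(1+i\gamma(u)).
\]
We have $D_0\gamma_5=\gamma_5D_0^*$ and $D_0D_0^*=b^2+|s|^2$, while
\[
(b-i\gamma(s))(1-i\gamma(u))+(1+i\gamma(u))(b+i\gamma(s))=2(b-s\cdot u).
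\]
Thus $D_0X_0+Y_0D_0=2\big(b-s\cdot u-h(b^2+|s|^2)\big)\gamma_5=0$.
\end{proof}

So the free Wilson action has an exact chiral symmetry with ultralocal generators, a Euclidean counterpart of the Hamiltonian symmetries in \cite{gio-tho}. By Theorem \ref{t:free} it does not arise from a Ginsparg--Wilson relation. By Theorem \ref{t:main} it cannot be extended to background gauge fields, however one couples the generators to the field and whatever ultralocal curvature terms are added to the action.

\section{Appendix}

\noindent{\bf The limit algebra.}
Let $\cB$ be the $C^*$-algebra of bounded sequences of $L^d\times L^d$ matrices, modulo the sequences that tend to zero in norm. Choose points $z^{(L)}\in\bT^d$. In the unit charge fields the commutators of the unitaries $z_\mu^{(L)}T_\mu$ tend to zero. Their classes in $\cB$ commute and so they define a unital $*$-homomorphism $\rho:C(\bT^d)\to\cB$, which we extend to matrices. By \eqref{e:cont}, for each covariant operator $A$ the sequence $\Phi_A(z^{(L)})$ has class $\rho(A_0)$. The same holds if $L$ is restricted to a subsequence.

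\begin{proof}[Proof of Lemma \ref{l:spectrum}]
If the lemma fails then, along a subsequence, $\Phi_A(z^{(L)})$ has an eigenvalue $\lambda_L\in I$. These numbers are bounded and we may assume that $\lambda_L\to\lambda\in I$. The sequence $\Phi_A(z^{(L)})-\lambda_L$ has the invertible class $\rho(A_0-\lambda)$. All but finitely many of its terms are therefore invertible, which is a contradiction.
\end{proof}

\noindent{\bf Ranks and the Bott element.}
Now take $z^{(L)}=1$. A projection over $\cB$ lifts to a sequence of projections, and the ranks of these are determined for all but finitely many $L$. In this way $\rho$ induces a homomorphism
\[
\iota:K^0(\bT^d)\to\textstyle\prod_L\bZ\big/\bigoplus_L\bZ .
\]
Let $A$ be self-adjoint with $A_0$ everywhere invertible, and let $E$ be the positive spectral bundle of $A_0$. By the continuous functional calculus $\iota[E]$ is the sequence of numbers of positive eigenvalues of $\Phi_A(1)$.

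Let $\beta\in K^0(\bT^2)$ be the Bott element, with rank $0$ and Chern number $1$. For $d=2$ the shifts $T_1,T_2$ are unitary matrices of size $n=L^2$ with $T_1T_2=e^{2\pi i/n}T_2T_1$. We use the theorem of Loring \cite{lor} and Exel and Loring \cite{exe-lor}. This states that, for large $n$ and up to sign, $\iota(\beta)$ is the winding number of the loop $\det((1-t)T_1T_2+tT_2T_1)$, $0\le t\le1$. In our case the winding number is $\pm1$.

For $d=2r$ the space of periodic scalar fields is the tensor product of $r$ such spaces, with $T_{2j-1},T_{2j}$ acting on the $j$th factor only. A tensor product of projections over the factors $\bT^2$ is lifted by the tensor product of their lifts, and ranks multiply. Hence the external product $\beta^{\times r}$ satisfies
\begin{equation}\label{e:bott}
\iota(\beta^{\times r})=\pm1 .
\end{equation}

\medskip
\noindent{\bf The spectral flow formula.}

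\begin{proof}[Proof of Proposition \ref{p:flow}]
Let $h(p,t)$ be the symbol of $H_t$. The kernel of $h(p^j,0)$ is the range of $J_j'\oplus J_j$, which we identify with $\bC^2\otimes S\otimes\bC^{f_j}$. Put $\delta=|(q,t)|$. With respect to this kernel and its orthogonal complement,
\[
h(p^j+q,t)=\begin{bmatrix}\Lambda_j(q,t)+o(\delta)&O(\delta)\\ O(\delta)&Z_j+O(\delta)\end{bmatrix},
\]
where $Z_j$ is constant and invertible, and
\[
\Lambda_j(q,t)=\tau\otimes\gamma(V_jq)\otimes1+t\,(1\otimes\gamma_5\otimes\kappa_j),\qquad
\tau=\begin{bmatrix}0&i\\-i&0\end{bmatrix}.
\]
The two terms anticommute, so $\Lambda_j^2=|V_jq|^2+t^2$. The Schur complement of the lower right block is $\Lambda_j+o(\delta)$. Hence $h$ is invertible for small $\delta>0$, and so is every matrix on the line segment from $h$ to $\Lambda_j\oplus Z_j$. Outside any neighbourhood of the nodes $h(p,0)$ is uniformly invertible. It follows that for small $m$ the points $(p^j,0)$ are the only points of $\bT^d\times[-m,m]$ at which $h$ is singular.

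Let $E$ be the positive spectral bundle of $h$ on the complement of these points. On a small sphere about $(p^j,0)$ it is isomorphic to the sum of a trivial bundle and the positive bundle of $\Lambda_j$. Diagonalising $\tau$ and $\kappa_j$ splits $\Lambda_j$ into blocks
\[
\pm\gamma(V_jq)+t\eta\gamma_5,
\]
with both signs occurring for each eigenvalue $\eta=\pm1$ of $\kappa_j$. The positive bundle of $\gamma(y)+t\gamma_5$ on the unit sphere gives a generator of $\widetilde K^0(S^d)$ \cite{ati-bot-sha}, and so its Chern character has integral $\pm1$. Since $d$ is even the map $(q,t)\mapsto(\pm V_jq,\eta t)$ has degree $\eta\sgn\det V_j$. Thus the integral of $\ch E$ over the small sphere is $2(\sgn\det V_j)\tr\kappa_j$, up to a sign which depends only on $d$.

Put $\xi=[E|_{t=m}]-[E|_{t=-m}]\in K^0(\bT^d)$. By Stokes' theorem the integral of $\ch\xi$ over $\bT^d$ is $\pm2\alpha$. Each proper coordinate subtorus has a translate which avoids the nodes, and over this translate the two bundles are isomorphic. So the lower components of $\ch\xi$ vanish. The Chern character is injective on $K^0(\bT^d)$ and therefore $\xi=\pm2\alpha\,\beta^{\times r}$. By \eqref{e:bott} we have $\iota(\xi)=\pm2\alpha$, which is the assertion for $z=1$.

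Finally, by Lemma \ref{l:spectrum} the matrices $\Phi_{H_{\pm m}}(z)$ are invertible for all $z$ once $L$ is large. Their numbers of positive eigenvalues are then independent of $z$, and the proof is complete.
\end{proof}

\end{document}
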